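\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\def\p{{\bf p}}
\def\q{{\bf q}}
\def\x{{\bf x}}
\def\e{{\bf e}}
\def\l{{\bf l}}
\def\u{{\bf u}}
\def\v{{\bf v}}
\def\Q{{\bf Q}}
\def\0{{\bf 0}}

\begin{document}
\title{Affine Rigidity, Tangent Planes and Conics at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Connelly, Gortler and Theran that a
neighborhood affine rigid framework has its edge directions on a conic at
infinity if and only if it is ruled on a single quadric. We show that, on a
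neighborhood affine rigid framework, any differentiable function that is affine
along each edge agrees with one affine function. The theorem is the case of a
quadratic form. In place of the matrix computations and projective geometry of
the original proof, we use the fact that an affine function of one variable is
its own tangent line.
\end{abstract}

\section{Introduction}

Fix a connected graph $G$ on the vertices $1,\dots,n$, and points
$\p_1,\dots,\p_n$ whose affine span is all of $\EE^d$, where $d\ge 1$. These
make up a \emph{framework} $(G,\p)$. We choose coordinates and identify $\EE^d$
with $\RR^d$. An edge $\{ij\}$ is drawn as the segment from $\p_i$ to $\p_j$,
and its \emph{edge vector} is $\e_{ij}:=\p_j-\p_i$. The \emph{neighborhood} of a
vertex consists of that vertex and those adjacent to it.

A common way to prove that $(G,\p)$ is determined by its edge lengths is to show
first that every framework with the same lengths is an affine image of
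it~\cite{C82}. One must then exclude affine flexes, which are non-Euclidean
affine maps that preserve each edge length. Such a map exists exactly when the
following condition holds~\cite{C05}.

\begin{definition}
The edge directions of $(G,\p)$ \emph{lie on a conic at infinity} if some
non-zero symmetric $d\times d$ matrix $\Q$ satisfies $\e_{ij}^t\Q\e_{ij}=0$ for
every edge $\{ij\}$.
\end{definition}

Connelly~\cite{C05} showed that this cannot happen when $\p$ is generic and $G$
has minimum degree at least $d$. Alfakih and Nguyen reached the same conclusion
without genericity, by using stresses.

\begin{definition}
An \emph{equilibrium stress matrix} of $(G,\p)$ is a symmetric $n\times n$
matrix $\Omega$ such that $\Omega_{ij}=0$ for distinct non-adjacent $i,j$, and
such that $\sum_j\Omega_{ij}=0$ and $\sum_j\Omega_{ij}\p_j=\0$ for every $i$.
\end{definition}

\begin{theorem}[\cite{AN}]\label{thm:an}
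If $(G,\p)$ has an equilibrium stress matrix of rank $n-d-1$ and every
neighborhood affinely spans $\EE^d$, then the edge directions do not lie on a
conic at infinity.
\end{theorem}

In~\cite{AN} the matrix is also positive semidefinite. Connelly, Gortler and
Theran~\cite{CGT} pointed out that only its rank matters. They went on to find
the exact obstruction, under a weaker hypothesis called neighborhood affine
rigidity, which we recall in Section~\ref{sec:nar}.

\begin{definition}
The framework $(G,\p)$ is \emph{ruled} (on a single quadric) if some non-zero
polynomial
\[
F(\x)=\x^t\Q\x+\l^t\x+c,\qquad \Q \text{ symmetric},
\]
vanishes at every vertex and at every point of every edge.
\end{definition}

The result that we reprove is:

\begin{theorem}[{\cite[Theorem 1.11]{CGT}}]\label{thm:main}
A neighborhood affine rigid framework has its edge directions on a conic at
infinity if and only if it is ruled.
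\end{theorem}

\begin{corollary}[{\cite[Corollary 1.12]{CGT}}]\label{cor:stress}
The same equivalence holds for any framework with an equilibrium stress matrix
of rank $n-d-1$.
\end{corollary}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{CGT}. As explained there, the corollary can also be obtained by
combining results of Godsil~\cite{Godsil} and Alfakih~\cite{Alfakih} on the
Strong Arnold Property.

We keep one idea from~\cite{CGT}, which is to test neighborhood affine rigidity
against the function $\x^t\Q\x$. The simplification comes from reading the conic
condition as the statement that this function is \emph{affine along each edge}.
The ``if'' direction is then immediate. The ``only if'' direction becomes a fact
about arbitrary differentiable functions, whose proof needs no computation.
Section~\ref{sec:nar} gives the whole argument, starting from the definitions.
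In Section~\ref{sec:ruled}, the same tangent planes give Theorem~\ref{thm:an}
without the classification of quadrics.

\section{Neighborhood Affine Rigidity}\label{sec:nar}

We start with the definition from~\cite{GGLT}, as it is used in~\cite{CGT}.
Affine maps are allowed to be singular, and the second configuration $\q$ is
arbitrary.

\begin{definition}
The framework $(G,\p)$ is \emph{neighborhood affine preequivalent} to $(G,\q)$
if each vertex $i$ has an affine map $A_i:\EE^d\to\EE^d$ with $A_i(\p_j)=\q_j$
for all $j$ in the neighborhood of $i$. It is \emph{neighborhood affine rigid}
if, for every such $\q$, a single affine map takes $\p_j$ to $\q_j$ for all $j$.
\end{definition}

\begin{definition}
A function $f:\EE^d\to\RR$ is \emph{affine along the edges} if, for each edge
$\{ij\}$, the function $s\mapsto f(\p_i+s\e_{ij})$ is affine on $[0,1]$.
\end{definition}

\begin{lemma}\label{lem:tangent}
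Let $(G,\p)$ be neighborhood affine rigid, and let $f$ be differentiable and
affine along the edges. Then $f$ agrees with one affine function $a$ on all the
vertices and edges.
\end{lemma}

\begin{proof}
Let $T_i(\x):=f(\p_i)+\nabla f(\p_i)^t(\x-\p_i)$ be the tangent function of $f$
at $\p_i$. Along an edge leaving $\p_i$, both $f$ and $T_i$ are affine, and they
start with the same value and slope. Hence $T_i(\p_j)=f(\p_j)$ for all $j$ in
the neighborhood of $i$.

Viewing $\RR$ as the first coordinate axis of $\EE^d$, this says that $(G,\p)$
is neighborhood affine preequivalent to $(G,f(\p))$. So a single affine map
takes every $\p_j$ to $f(\p_j)$. Let $a$ be its first coordinate. On each edge,
$f-a$ is affine and zero at both ends, so it is zero throughout.
\end{proof}

The theorem is the quadratic case of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $F(\x)=\x^t\Q\x+\l^t\x+c$, the coefficient of $s^2$ in $F(\p_i+s\e_{ij})$ is
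$\e_{ij}^t\Q\e_{ij}$. Thus
\begin{equation}\label{eq:key}
F\text{ is affine along the edges}
\quad\Longleftrightarrow\quad
\e_{ij}^t\Q\e_{ij}=0\text{ for every edge }\{ij\}.
\end{equation}

If $(G,\p)$ is ruled by $F$, then $F$ is zero, hence affine, along the edges.
Also $\Q\neq 0$, since $\p$ lies in no hyperplane. By~\eqref{eq:key}, the edge
directions lie on a conic at infinity.

If the edge directions lie on the conic given by $\Q\ne0$, then
by~\eqref{eq:key} the lemma applies to $f(\x)=\x^t\Q\x$. The non-zero polynomial
$f-a$ shows that $(G,\p)$ is ruled.
\end{proof}

The corollary follows because a stress matrix of rank $n-d-1$ forces
neighborhood affine rigidity~\cite{GGLT}. We include the reason.

\begin{proof}[Proof of Corollary~\ref{cor:stress}]
The vectors $(a(\p_j))_j$, with $a$ affine, form a $(d+1)$-dimensional subspace
of $\ker\Omega$, and so they are the whole kernel. If $(G,\p)$ is neighborhood
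affine preequivalent to $(G,\q)$, then
$\sum_j\Omega_{ij}\q_j=\sum_j\Omega_{ij}A_i(\p_j)=\0$ for each $i$. Each
coordinate of $\q$ is therefore in $\ker\Omega$, which makes $\q$ an affine
image of $\p$. Now apply Theorem~\ref{thm:main}.
\end{proof}

For an example, take $f=xy$, which is affine along the four sides of the unit
square in $\EE^2$. No affine function matches its values at the corners, so this
$4$-cycle is not neighborhood affine rigid. Now raise the corner $(1,1)$ to
height $1$ in $\EE^3$. The vertices become affinely independent, so the
framework is neighborhood affine rigid, and $f$ is still affine along its edges.
The lemma gives $a=z$, and the framework is ruled on the saddle $xy=z$.

\subsection{Remarks}

The proof in~\cite{CGT} introduces the perturbation map
$\x\mapsto\x+(\x^t\Q\x)\v$ and then makes four separate arguments.
\begin{enumerate}
\item Expanding $\e_{ij}^t\Q\e_{ij}=0$ gives an affine formula for this map on
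each neighborhood (their Proposition~2.3).
\item A matrix calculation extracts a quadric through the vertices from the
resulting global affine map (their Lemma~2.4).
\item The conic condition is used again, in projective space, to show that each
edge line meets this quadric three times and so lies on it (their Lemma~2.5 and
Proposition~2.7).
\item The converse is proved by intersecting the quadric with the hyperplane at
infinity.
\end{enumerate}
Above, the one observation~\eqref{eq:key} is the only algebra. The local affine
maps do not have to be found, since they are tangent functions. The quadric is
just $f-a$. It contains the edges because subtracting $a$ keeps $f$ affine along
them, and the converse holds because zero is an affine function.

Several ingredients have precedents. For $f=\x^t\Q\x$, the function $T_i$ is the
scalar term in the local formula of~\cite[Proposition~2.3]{CGT}. The midpoint
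calculation in~\cite[Remark~2.6]{CGT}, offered there as an alternative for
step~3, is a form of one direction of~\eqref{eq:key}. It is classical that a
tangent hyperplane contains the rulings through its point of tangency, and this
is used for another purpose in~\cite[Lemma~3.2]{CGT}. Testing affine rigidity
with scalar heights is the viewpoint of scene analysis~\cite{Whiteley}, a
connection made in~\cite{GGLT}.

Our test configuration $f(\p)$ lies on a line, as the definition permits. A
reader who prefers to test only configurations of full span can use
$\q_j=\p_j+\varepsilon f(\p_j)\v$, with $\v$ a unit vector and $\varepsilon>0$
small. The local maps are then $\x+\varepsilon T_i(\x)\v$, and a global map $A$
gives $a(\x)=\varepsilon^{-1}\v^t(A(\x)-\x)$.

\section{Which frameworks are not ruled?}\label{sec:ruled}

To apply the theorem, one needs a way to tell that a framework is not ruled. The
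following criterion is derived in~\cite{CGT} from the projective classification
of quadrics. Looking at the tangent functions gives it directly.

\begin{proposition}[{\cite[Proposition 3.4]{CGT}}]\label{prop:notruled}
If $(G,\p)$ has $d$ affinely independent vertices whose neighborhoods each
affinely span $\EE^d$, then it is not ruled.
\end{proposition}

\begin{proof}
Suppose that $(G,\p)$ is ruled by $F(\x)=\x^t\Q\x+\l^t\x+c$. The tangent
function of $F$ at a vertex vanishes on the edges at that vertex, so at each of
the $d$ given vertices it is identically zero. Put the origin at one of them.
Then $c=0$ and $\l=\0$, and the other $d-1$ are linearly independent vectors in
$\ker\Q$. So $\Q$ has rank one, and $F(\x)=\pm(\u^t\x)^2$ for some $\u\neq\0$.
This puts $\p$ in a hyperplane, a contradiction.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:an}, any $d$ affinely independent
vertices will do. That theorem therefore follows from
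Proposition~\ref{prop:notruled} and Corollary~\ref{cor:stress}.

\end{document}
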